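\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\AGammaL}{\mathrm{A}\Gamma\mathrm{L}}
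\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\PGammaU}{\mathrm{P}\Gamma\mathrm{U}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Strongly incidence-transitive codes in Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code in a Johnson graph is \emph{strongly incidence-transitive} if a group of permutations of the points is transitive on the triples consisting of a codeword, a point inside it and a point outside it. We find all such codes for which the group is primitive. This solves two problems of Liebler and Praeger on the symplectic groups. We also prove a conjecture of Bamberg, Devillers, Ioppolo and Praeger on minimum distances, and determine the completely transitive designs of minimum distance at least three.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $v$ points and let $2\leq k\leq v-2$. The vertices of the \emph{Johnson graph} $J(v,k)$ are the $k$-subsets of $X$, and the distance between $A$ and $B$ is $|A\setminus B|$. A \emph{code} is a nonempty set $\C$ of vertices, and it is \emph{complete} if it contains every vertex. We write $\delta$ for the least distance between two codewords, and $\C_i$ for the set of vertices at distance $i$ from $\C=\C_0$. Replacing each codeword $\Delta$ by $\ov\Delta=X\setminus\Delta$ gives the \emph{complementary code}.

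Suppose that $\C$ is an orbit of $G\leqslant\Sym(X)$. Then $\C$ is \emph{$G$-neighbour-transitive} if $\C_1$ is also an orbit, and \emph{$G$-completely transitive} if every nonempty $\C_i$ is an orbit. It is \emph{$G$-strongly incidence-transitive} if $G_\Delta$ is transitive on $\Delta\times\ov\Delta$ for $\Delta\in\C$. When $\delta\geq3$ the first and last of these properties are equivalent.

Godsil and Praeger \cite{GP} began the classification of the completely transitive codes with $\delta\geq3$, and left several families of groups unresolved. Liebler and Praeger \cite{LP} described the neighbour-transitive codes whose group is not primitive on $X$, and reduced the primitive strongly incidence-transitive case to $2$-transitive groups. These groups were studied in \cite{LP}, by Neunh\"offer and Praeger \cite{NP} and by Durante \cite{Dur}; see also the survey \cite{survey}. The $2$-transitive actions of $\Sp(2n,2)$ were left as ``a major open problem'' \cite[Problems 1 and 2]{LP}. Bamberg, Devillers, Ioppolo and Praeger \cite{BDIP} constructed two infinite families for these actions. They proved that there are no others in which a codeword stabiliser lies in a geometric maximal subgroup, which leaves the subgroups of the almost simple maximal subgroups.

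We solve the symplectic case with no hypothesis on the stabiliser. The method is phrased in terms of the work of Devillers, Giudici, Li and Praeger \cite{DGLP} on transitive decompositions of $J(v,k)$. There an edge $\{A,B\}$ is labelled by the symmetric difference $A\ominus B$, and labels are merged along a system of imprimitivity. A codeword stabiliser must be transitive on the divisors through that codeword. For $\Sp(2n,2)$ the divisors correspond to the transvections, and those which miss a codeword correspond to the transvections which fix it. This determines the stabiliser, without the classification of finite simple groups.

The same method applies to the affine and linear groups, and leads to the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be primitive on $X$ and let $\C$ be a $G$-strongly incidence-transitive code in $J(v,k)$ which is not complete. Then $\C$ or its complementary code appears in Table~$\ref{tab:main}$. Conversely, every code in the table is strongly incidence-transitive for some group of the type shown.
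\end{theorem}

\begin{table}[ht]
\begin{center}
\caption{The codes of Theorem \ref{thm:main}}\label{tab:main}
\small
\begin{tabular}{|rllll|}
\hline
Row & $v$ & $G$ & Codewords & Reference\\
\hline\hline
1 & $2^{n-1}(2^n\pm1)$ & $\Sp(2n,2)$ & $\Delta(U)$, $U$ totally isotropic & \ref{con:sp}(1)\\
2 & $2^{n-1}(2^n\pm1)$ & $\Sp(2n,2)$ & $\Delta(U)$, $U$ nondegenerate & \ref{con:sp}(2)\\
3 & $136$ & $\Sp(8,2)$ & $10$-sets with stabiliser $S_{10}$ & \ref{con:sp}(3)\\
4 & $q^a$ & affine & affine subspaces & \ref{con:flat}\\
5 & $2^a$ or $4^a$ & affine & quadrics & \ref{con:quad}\\
6 & $q_0^2+1$ & socle $\PSL(2,q_0^2)$ & Baer sublines & \ref{con:lin}(1)\\
7 & $513$ & $\PGammaL(2,512)$ & sublines $\PG(1,8)$ & \ref{con:lin}(2)\\
8 & $(q^a-1)/(q-1)$ & socle $\PSL(a,q)$ & projective subspaces & \ref{con:lin}(3)\\
9 & $21$ & socle $\PSL(3,4)$ & hyperovals & \ref{con:lin}(4)\\
10 & $q^3+1$ & socle $\mathrm{PSU}(3,q)$ & blocks of the classical unital & \cite{LP}\\
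11 & $28$ & $\PGammaU(3,3)$ & `bases', $k=12$ & \cite{LP}\\
12 & & sporadic & & \cite[Table 1]{NP}\\
\hline
\end{tabular}
\end{center}
\end{table}

The affine and linear groups have to be treated afresh, because Rows 7 and 9, and the quadrics of binary rank greater than $4$ in Row 5, are absent from the lists in \cite[Theorem 1.4 and Remark 1.5]{LP}. Rows 1 and 2 are the families of \cite{BDIP}, and Proposition \ref{prop:dist} proves \cite[Conjecture 1.3]{BDIP} on the minimum distance in Row 2. We do not claim Row 3, or the observation that binary quadrics give affine examples, as new: to our knowledge both go back to Ioppolo \cite{Iop}.

Theorem \ref{thm:main} also lets us finish the classification begun in \cite{GP}.

\begin{theorem}\label{thm:ct}
Let $\C$ be a code in $J(v,k)$ with $k\leq v/2$, $|\C|\geq2$ and $\delta\geq3$. Then $\C$ is $G$-completely transitive for some $G\leqslant\Sym(X)$ if and only if one of the following holds:
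\begin{enumerate}
\item $\C$ is a partition of $X$ into two $k$-sets, or into $3$-sets,
\item $\C$ is the block set of the Hadamard $3$-$(12,6,2)$ design, or
\item $\C$ is the block set of one of the Steiner systems $S(2,4,13)$, $S(3,5,17)$, $S(4,7,23)$ and $S(5,8,24)$.
\end{enumerate}
\end{theorem}

As in \cite{GP,LP}, all groups lie in $\Sym(X)$, so automorphisms of $J(2k,k)$ involving complementation are not considered. Numbered references to \cite{BDIP,DGLP,GP,LP,NP} are to the arXiv versions.

\section{General constructions}

We call a nonempty proper subset $\Delta$ of $X$ a \emph{$G$-cut} if $G_\Delta$ is transitive on $\Delta\times\ov\Delta$. Equivalently, $G_\Delta$ is transitive on the edges of $J(v,|\Delta|)$ at $\Delta$; compare \cite[Lemma 3.2]{DGLP}. The $G$-strongly incidence-transitive codes are the $G$-orbits of $G$-cuts. As $J(v,k)$ is connected, such a code is either complete or has $\delta\geq2$. Throughout, $k=|\Delta|$ and $H=G_\Delta$.

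\begin{construction}\label{con:dec}
Let $\P$ be a $G$-invariant partition of the set of $2$-subsets of $X$. For $P\in\P$, let $\widehat P$ be the set of edges $\{A,B\}$ of $J(v,k)$ with $A\ominus B\in P$. The sets $\widehat P$ are the divisors of a $G$-invariant decomposition of $J(v,k)$, which is $G$-transitive when $G$ is $2$-transitive \cite[Constructions 2.1 and 2.8(3)]{DGLP}.
\end{construction}

Given $\Delta$, we say that $P$ is \emph{mixed} if $\Delta$ is an end of an edge in $\widehat P$, that is, if some pair in $P$ meets both $\Delta$ and $\ov\Delta$.

\begin{lemma}\label{lem:key}
If $\Delta$ is a $G$-cut then $H$ is transitive on the mixed parts of $\P$. For each mixed part $P$, the group $H_P$ is transitive on the pairs $(x,y)\in\Delta\times\ov\Delta$ with $\{x,y\}\in P$.
\end{lemma}
\begin{proof}
The edges at $\Delta$ form one $H$-orbit, and their nonempty intersections with the divisors form an $H$-invariant partition of this orbit.
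\end{proof}

A subset of $X$ is also called mixed if it meets both $\Delta$ and $\ov\Delta$. Grouping pairs of points by the line which contains them gives the following observation, which is used for affine and projective spaces in \cite{LP}.

\begin{corollary}\label{cor:lines}
Suppose that $G$ preserves a linear space on $X$ and that $\Delta$ is a $G$-cut. Then $|L\cap\Delta|$ is the same for all mixed lines $L$, and $L\cap\Delta$ is a cut for the group induced on $L$ by $H_L$.
\end{corollary}

\section{Groups}

\begin{theorem}[{\cite[Theorem 1.2]{LP}}]\label{thm:2trans}
A $G$-neighbour-transitive code with $\delta\geq3$ is $G$-strongly incidence-transitive. If $G$ is primitive and has a strongly incidence-transitive code which is not complete, then $G$ is $2$-transitive.
\end{theorem}

By the classification of $2$-transitive groups \cite[Sections 7.3 and 7.4]{Cam}, such a group is affine, linear, symplectic, of unitary, Suzuki or Ree type, or sporadic. (The groups $A_v$ and $S_v$ give only complete codes.) Here \emph{sporadic} refers to the Mathieu groups, $M_{22}.2$, $M_{11}$ of degree $12$, $\PSL(2,11)$ of degree $11$, $A_7$ of degree $15$, $HS$ and $Co_3$.

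\begin{theorem}[{\cite[Theorem 1.3]{LP}, \cite{NP}}]\label{thm:known}
Up to complements, the strongly incidence-transitive codes which are not complete are those of Rows $10$ and $11$ for the unitary, Suzuki and Ree groups, and those of the $27$ lines of \cite[Table 1]{NP} for the sporadic groups. The sporadic codes with $\delta\geq3$ are:
\begin{enumerate}
\item four codes with $\delta=3$, for $\PSL(2,11)$, $M_{11}$, $M_{22}.2$ and $Co_3$, with $(v,k,|\C|)=(11,5,11)$, $(12,6,22)$, $(22,7,352)$ and $(276,6,708400)$;
\item the planes of $\PG(3,2)$;
\item nine codes with $\delta=4$, formed by the octads or the dodecads of $S(5,8,24)$ which have a prescribed intersection with $24-v$ deleted points, where $(v,k)=(22,6)$, $(22,7)$, $(22,8)$, $(22,10)$, $(23,7)$, $(23,8)$, $(23,11)$, $(24,8)$ or $(24,12)$;
\item five codes for $HS$ and $Co_3$ with $36\leq k\leq v/2$.
\end{enumerate}
\end{theorem}

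Thus Theorem \ref{thm:main} will follow from Propositions \ref{prop:sp}, \ref{prop:aff}, \ref{prop:line} and \ref{prop:proj}, together with the constructions which precede them.

\section{Symplectic groups}\label{sec:sp}

Let $V=\GF(2)^{2n}$ with $n\geq2$, let $B$ be a nondegenerate alternating form on $V$, and let $G=\Sp(V)$. For a subspace $U$ put $U^\#=U\setminus\{0\}$. Let $\Q$ be the set of quadratic forms which polarise to $B$. Writing $\phi+c$ for $\phi+B(\cdot,c)$ makes $\Q$ an affine space over $V$, on which $G$ acts affinely. Put
$$f_U(\phi)=\sum_{u\in U}(-1)^{\phi(u)}.$$
The set $\Q^\eps$ of forms of type $\eps=\pm1$ is defined by $f_V(\phi)=\eps2^n$. Since $(\phi+c)(x)=\phi(x+c)+\phi(c)$, the forms $\phi$ and $\phi+c$ have the same type if and only if $\phi(c)=0$. We take $X=\Q^\eps$, so that $v=2^{n-1}(2^n+\eps)$.

The transvection $t_c:x\mapsto x+B(x,c)c$ satisfies $\phi(xt_c)=\phi(x)+(1+\phi(c))B(x,c)$. So it fixes $\phi$ if $\phi(c)=1$, and sends $\phi$ to $\phi+c$ otherwise. Hence the $2$-cycles of $t_c$ on $X$ are precisely the members of
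$$P_c=\big\{\{\phi,\phi+c\}\mid \phi,\phi+c\in X\big\}.$$
The sets $P_c$, for $c\in V^\#$, form a $G$-invariant partition of the $2$-subsets of $X$.

In the \emph{subset model}, $V$ consists of the even subsets of $\{1,\ldots,2n+2\}$ modulo complementation, and $B(x,y)=|x\cap y| \bmod 2$. Then $S_{2n+2}\leqslant G$, and $(i\,j)=t_{\{i,j\}}$. The members of $\Q$ are the forms $\phi_S(x)=|x|/2+|x\cap S|$, where $|S|\equiv n+1\pmod2$ and $S$ is taken modulo complementation.

\begin{construction}\label{con:sp}
\begin{enumerate}
\item Let $1\leq d\leq n$ with $(d,\eps)\neq(n,-1)$. For each totally isotropic $d$-space $U$, take the codeword $\Delta(U)=\{\phi\in X\mid \phi|_U=0\}$. Here $k=2^{n-1}(2^{n-d}+\eps)$.
\item Let $1\leq d\leq n/2$ with $(n,\eps)\neq(2,1)$. For each nondegenerate $2d$-space $U$, take the codeword $\Delta(U)=\{\phi\in X\mid \phi|_U\text{ has minus type}\}$. Here $k=2^{n-2}(2^d-1)(2^{n-d}-\eps)$.
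\item Let $n=4$. The orbits of $S_{10}$ on $\Q$ correspond to $|S|=1,3,5$ and have lengths $10$, $120$, $126$. So the first and last make up $\Q^+$. Take the $G$-images of $\{\phi_{\{1\}},\ldots,\phi_{\{10\}}\}$ in $J(136,10)$.
\end{enumerate}
\end{construction}

\begin{lemma}
The codes of Construction $\ref{con:sp}$ are $G$-strongly incidence-transitive.
\end{lemma}
\begin{proof}
For (1) and (2), which are due to \cite{BDIP}, consider the triples $(\phi,U,c)$ with $\phi\in\Delta(U)$ and $\phi+c\in X\setminus\Delta(U)$. In (1) the condition on $c$ is that $\phi(c)=0$ and $c\notin U^\perp$. In (2) it is that the components of $c$ in $U$ and $U^\perp$ are both nonsingular. In each case $G$ is transitive on these triples by Witt's theorem. For (3), note that $S_9$ is transitive on the $126$ bisections of a $10$-set.
\end{proof}

To show that there are no further examples we need the following result.

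\begin{theorem}[McLaughlin \cite{McL}]\label{thm:mcl}
An irreducible subgroup of $\Sp(2n,2)$, $n\geq2$, which is generated by transvections is $\Sp(2n,2)$, the orthogonal group $O(\phi)$ of some $\phi\in\Q$, or a conjugate of the subgroup $S_{2n+1}$ or $S_{2n+2}$ of the subset model.
\end{theorem}

\begin{proposition}\label{prop:sp}
If $\Delta\subset\Q^\eps$ is an $\Sp(2n,2)$-cut with $2\leq k\leq v-2$, then $\Delta$ or $\ov\Delta$ is a codeword in Construction $\ref{con:sp}$.
\end{proposition}
\begin{proof}
Let $T=\{c\in V^\#\mid t_c\in H\}$ and $D=V^\#\setminus T$. The part $P_c$ is mixed if and only if $c\in D$. So by Lemma \ref{lem:key},
\begin{equation}\label{eq:D}
D\text{ is a single $H$-orbit.}
\end{equation}

Suppose that $T$ is empty. Then the $H$-invariant function $F(x)=\sum_{\phi\in\Delta}(-1)^{\phi(x)}$ takes a constant value $\mu$ on $V^\#$. For $\psi\in X$ we obtain
$$\sum_{x\in V}F(x)(-1)^{\psi(x)}=k-\mu+\mu\eps2^n.$$
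The left side is $2^{2n}$ for $\psi\in\Delta$ and $0$ for $\psi\notin\Delta$, while the right side does not depend on $\psi$. Hence $T$ is not empty.

Suppose next that $W=\la T\ra\neq V$. By (\ref{eq:D}), $D=V\setminus W$ and $T=W^\#$. Since $D$ spans $V$, every proper $H$-invariant subspace lies in $W$. In particular $U=W^\perp\leqslant W$, so $U$ is totally isotropic and each $\phi|_U$ is linear. Two forms in $X$ with the same restriction to $U$ differ by a vector of $W$, and so lie both in $\Delta$ or both in $\ov\Delta$. Moreover $V/W$ is the dual of $U$, so $H$ is transitive on the nonzero linear functionals on $U$. Hence all forms with nonzero restriction lie on the same side, and $\Delta$ or $\ov\Delta$ is as in Construction \ref{con:sp}(1).

From now on $T$ spans $V$. Join $c,c'\in T$ when $B(c,c')=1$, and let $V_1,\ldots,V_r$ be the spans of the connected components of this graph. They are pairwise perpendicular and span $V$, so $V=V_1\perp\cdots\perp V_r$ with each $V_i$ nondegenerate. The group $H$ permutes the $V_i$. If $r\geq2$, the vectors with exactly two nonzero components form an $H$-invariant subset of $D$, which must be all of $D$. Hence $r=2$ and $T=V_1^\#\cup V_2^\#$. Thus $H$ contains $\Sp(V_1)\times\Sp(V_2)$, whose two orbits on $X$ are distinguished by the type of $\phi|_{V_1}$. This gives Construction \ref{con:sp}(2).

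Finally let $r=1$, and put $K=\la t_c\mid c\in T\ra$, a normal subgroup of $H$. A nonzero $K$-invariant subspace is not perpendicular to all of $T$, so it contains some $c\in T$, and by connectedness it contains $T$. Thus Theorem \ref{thm:mcl} applies to $K$. The group $G$ is transitive on $X$ and $O(\phi)$ is transitive on $X\setminus\{\phi\}$. As $2\leq k\leq v-2$, neither is $K$. Since $S_5=O^-(4,2)$, $S_6=\Sp(4,2)$ and $S_8=O^+(6,2)$, we may take $K=S_m$ in the subset model, with $m=7$ or $m\geq9$. An element centralising $K$ fixes each $c\in T$ and so is trivial, and $S_m$ has no outer automorphisms. Hence $H=K$.

Call $\min\{|x|,2n+2-|x|\}$ the weight of $x\in V$; it is preserved by $H$. If $c$ has weight at least $4$, $i\in c$ and $j\notin c$, then $t_c$ maps $\{i,j\}$ to a vector with the same weight as $c$. So $c\in D$. By (\ref{eq:D}), every vector of $D$ has weight exactly $4$. Therefore $n\leq4$, and $K$ contains every transposition of $S_{2n+2}$. Thus $K=S_{10}$, and its orbits on $\Q$ give Construction \ref{con:sp}(3).
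\end{proof}

We now find the minimum distances. Those for Construction \ref{con:sp}(1) were found in \cite{BDIP}, and part (2) below is \cite[Conjecture 1.3]{BDIP}.

\begin{proposition}\label{prop:dist}
In the three parts of Construction $\ref{con:sp}$ we have, respectively:
\begin{enumerate}
\item $\delta=2^{n-2}(2^{n-d}-1)$ if $\eps=-1$; $\delta=2^{2n-d-2}$ if $\eps=1$ and $d<n$; and $\delta=2^{n-1}$ if $d=n$;
\item $\delta=2^{2n-4}-2^{n-3}$ if $\eps=1$ and $2d=n-1$, and $\delta=2^{2n-4}$ otherwise;
\item $\delta=6$.
\end{enumerate}
\end{proposition}
\begin{proof}
The characteristic function of $X$ on $\Q$ is $(1+\eps2^{-n}f_V)/2$. The sum of $(-1)^{\phi(x)+\phi(y)+\phi(z)}$ over $\phi\in\Q$ is $2^{2n}(-1)^{B(x,y)}$ if $z=x+y$, and $0$ otherwise. Hence for any subspaces $U,U'$,
\begin{equation}\label{eq:ff}
\sum_{\phi\in X}f_U(\phi)f_{U'}(\phi)=2^{2n-1}|U\cap U'|+\eps2^{n-1}|U|\,|U^\perp\cap U'|.
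\end{equation}

(1) Here $2^{-d}f_U$ is the characteristic function of $\Delta(U)$. For $U'\neq U$, let $U\cap U'$ and $U^\perp\cap U'$ have codimensions $i$ and $j$ in $U'$, so that $i\geq1$ and $0\leq j\leq i$. By (\ref{eq:ff}), the distance between $\Delta(U)$ and $\Delta(U')$ is
$$2^{2n-d-1}(1-2^{-i})+\eps2^{n-1}(1-2^{-j}).$$
If $\eps=1$ and $d<n$, this is least at $(i,j)=(1,0)$, which occurs inside a totally isotropic $(d+1)$-space. Otherwise it is least at $(1,1)$, since $j=i$ when $d=n$. This occurs for $U'=Ut_c$ with $c\notin U^\perp$.

(2) Here $2^{-d}f_U$ is $-1$ on $\Delta(U)$ and $1$ elsewhere. Let $\dim(U\cap U')=2d-i$ and $\dim(U^\perp\cap U')=j$, so that $1\leq i\leq 2d\leq n$ and $j\leq i$. If $j=i$ then $U'=(U\cap U')\perp(U^\perp\cap U')$, and $i$ is even. By (\ref{eq:ff}), the distance is $2^{2n-4}+2^{n-3}e$, where
$$e=2^{n-1}-2^{n-i}-\eps(2^j-1).$$
If $i=1$ then $j=0$ and $e=0$. This occurs for $U'=Ut_c$ with $c\notin U\cup U^\perp$. If $i\geq2$ then $e\geq0$, unless $\eps=1$ and $i=j\geq n-1$. In that case either $i=n$, so that $U'=U^\perp$ and the codewords are equal, or $i=n-1=2d$ and $e=-1$. The latter occurs for any nondegenerate $2d$-space $U'\leqslant U^\perp$.

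(3) For distinct forms $\psi,\psi+c,\psi+c'$ in a codeword we have $B(c,c')=1$. Let $\Delta=\{\phi_{\{1\}},\ldots,\phi_{\{10\}}\}$, and suppose that a codeword $\Delta'$ shares five forms with $\Delta$, say the first five. If $\phi_S\in\Delta'$ with $|S|=5$, then $|(S\ominus\{i\})\cap(S\ominus\{j\})|$ is odd for $1\leq i<j\leq5$. So $i\in S$ if and only if $j\in S$, and $\phi_S=\phi_{\{1,\ldots,5\}}$. Thus $|\Delta'\setminus\Delta|\leq1$, and $\Delta'=\Delta$ as the code is not complete. Hence $\delta\geq6$. If $|c|=4$ then $t_c$ fixes four members of $\Delta$ and moves the other six out of $\Delta$.
\end{proof}

\begin{corollary}
Up to complements, the $\Sp(2n,2)$-neighbour-transitive codes with $\delta\geq3$ are the codes of Construction $\ref{con:sp}$ with $n\geq3$, other than the one in $J(28,4)$.
\end{corollary}

\section{Affine groups}

In this section $X=V$ is a vector space of characteristic $p$, and $G=V\rtimes G_0$ with $G_0$ transitive on $V^\#$.

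\begin{theorem}[Hering; see {\cite[Appendix 1]{Lie}}]\label{thm:her}
We can write $V=F^a$, where $F=\GF(q)$, so that $G_0\leqslant\GammaL(a,q)$ and one of the following holds:
\begin{enumerate}
\item $a\leq2$;
\item $\SL(a,q)\trianglelefteq G_0$ and $a\geq3$;
\item $\Sp(a,q)'\trianglelefteq G_0$ and $a\geq4$;
\item $G_2(q)'\trianglelefteq G_0$, $a=6$ and $q$ is even;
\item $G_0=A_7$ and $(a,q)=(4,2)$;
\item $q=3$, and either $a=4$ and $|G_0|$ divides $3840$, or $a=6$ and $G_0=\SL(2,13)$.
\end{enumerate}
\end{theorem}

In cases (3) and (4), $G_0$ preserves a nondegenerate alternating form $B_0$ up to scalars and field automorphisms. In case (4) it also preserves the split Cayley hexagon, about which we need the following facts \cite{VM}. Its points are those of $\PG(5,q)$, its lines are totally isotropic, and two points are opposite if and only if they are not perpendicular. The points collinear with a point $z$ form a plane $\pi(z)$. A totally isotropic line $\ell$ which is not a hexagon line lies in $\pi(z)$ for a unique point $z=z(\ell)$, and $z\notin\ell$. The stabiliser in $G_2(q)$ of a hexagon line $L$ induces $\GL(2,q)$ on $L$, and its unipotent radical is transitive on the lines opposite $L$.

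\begin{definition}
A set $\T$ of subspaces of codimension $r\geq1$ in $F^a$ is \emph{admissible} if it consists of
\begin{enumerate}
\item all subspaces of codimension $r$,
\item all $R^\perp$, where $R$ is a totally isotropic $r$-space for a fixed nondegenerate alternating form, or
\item all $L^\perp$, where $L$ is a line of a fixed split Cayley hexagon ($a=6$, $q$ even).
\end{enumerate}
We write $A(\T)$ for the stabiliser of $\T$ in $\GammaL(a,q)$.
\end{definition}

\begin{construction}\label{con:flat}
For an admissible set $\T$ with $r<a$, take all cosets of members of $\T$.
\end{construction}

Let $p=2$, and let $\beta$ be an alternating $\GF(2)$-bilinear form on $V$ of rank at least $4$. Consider the functions $\phi$ and $1+\phi$, where $\phi$ is a quadratic form polarising to $\beta$, and let $Z(\beta)$ consist of those of their zero sets which have size less than $v/2$. These are the translates of the preimage in $V$ of the zero set of one form of minus type on $V/\mathrm{rad}\,\beta$. If $B$ is an alternating $F$-bilinear form, we put $Z(B)=Z(\Tr\circ B)$, where $\Tr$ is the trace to $\GF(2)$. An element $g\in\GammaL(a,q)$ with field automorphism $\sigma$ acts on forms by $B^g(x,y)=B(xg^{-1},yg^{-1})^\sigma$, and maps $Z(B)$ to $Z(B^g)$.

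\begin{construction}\label{con:quad}
Let $q\in\{2,4\}$ and $q^a\geq16$. Take the code $\bigcup_{B\in\B}Z(B)$, where $\B$ is one of the following sets of alternating $F$-bilinear forms:
\begin{enumerate}
\item all forms whose radical lies in an admissible set $\T$, where $r$ is even and $q^r\geq16$;
\item a single nondegenerate form;
\item for $q=4$, the three nonzero multiples of a nondegenerate form;
\item for $q=4$ and $a$ even, all forms with Pfaffian $1$ in a fixed basis;
\item for $(a,q)=(4,2)$, one of the two orbits of $A_7$, of lengths $7$ and $21$, on the nondegenerate forms.
\end{enumerate}
\end{construction}

\begin{lemma}
Each code of Constructions $\ref{con:flat}$ and $\ref{con:quad}$ is strongly incidence-transitive for a $2$-transitive affine group.
\end{lemma}
\begin{proof}
First let $B$ be nondegenerate, let $K$ be its stabiliser in $\GammaL(a,q)$, and use the notation of Section \ref{sec:sp} for the form $\Tr\circ B$. For $\phi\in\Q^-$, the bijection $x\mapsto\phi+x$ takes the zero set of $\phi$ to $\Q^-$. It identifies the action of $K$ on $\Q$ with that of a subgroup of $V\rtimes K$ on $V$. So the members of $Z(B)$ are $(V\rtimes K)$-cuts, provided that $K$ is transitive on $\Q^-\times\Q^+$, that is, on the pairs $(\psi,c)$ with $\psi\in\Q^-$ and $\psi(c)=1$. For $q=2$ this is Witt's theorem. For $q=4$ we have $\psi=\Tr\circ\Psi$ for a unique $F$-quadratic form $\Psi$ polarising to $B$, and $\Psi$ has minus type. Now $\Psi(c)$ is one of the two elements of $F\setminus\GF(2)$. By Witt's theorem $\Sp(a,4)$ has two orbits on the pairs, and the nonlinear elements of $K$ interchange them.

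This deals with Construction \ref{con:quad}(2)--(4), taking $G_0$ to be $K$, $F^*K$ and $\SL(a,4)K$ respectively. For (5), the group $\GL(4,2)\cong A_8$ acts on the $28$ nondegenerate forms as on pairs, and the scalars of $\GL(2,4)$ are generated by a $3$-cycle. The stabiliser in $A_7$ of $\{6,7\}$ normalises $\la(6\,7\,8)\ra$, and is the group $K$ above for $(a,q)=(2,4)$. The stabiliser of $\{7,8\}$ is $A_6$. It acts on $\Q^-$ and $\Q^+$ as on the points and the bisections of a $6$-set, and so is transitive on $\Q^-\times\Q^+$.

For the remaining codes let $G_0=A(\T)$ and $T\in\T$. Then $G_0$ is transitive on $\T$, and the stabiliser of $T$ induces $\GammaL(V/T)$. The kernel $N$ of this action is transitive on each coset $x+T\neq T$. This is clear in the first type of admissible set, and follows from Witt's theorem in the second. In the third, $x$ lies on a line opposite $L$. So the unipotent radical moves $x$ into a fixed opposite line, which meets $x+T$ in just one vector.

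Now a codeword $\Delta$ is the preimage of an $\AGammaL(V/T)$-cut, namely a point or a quadric as above. Let $(x,y),(x',y')\in\Delta\times\ov\Delta$. After applying an element of $H$ we may assume that they agree modulo $T$, and after a translation by an element of $T$ that $x=x'$. The maps $z\mapsto(z-x)g+x$, for $g\in N$, preserve $\Delta$ and fix $x$, and one of them takes $y$ to $y'$.
\end{proof}

We next determine the shape of a codeword, first using lines and then using parallel classes.

\begin{lemma}\label{lem:field}
Let $\Delta$ be a cut for a subgroup $G$ of $\AGammaL(a,q)$, where $q=p^f>2$ and $k\leq v/2$. If $\Delta$ is not an affine $\GF(q)$-subspace, then either
\begin{enumerate}
\item $q=16$ and $\Delta$ is an affine $\GF(4)$-hyperplane, or
\item $q=4$, every line meets $\Delta$ in an even number of points, and $H\not\leqslant\AGL(a,4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
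Let $L$ be a mixed line. Interchanging $\Delta$ and $\ov\Delta$ for the moment if necessary, assume that $S=L\cap\Delta$ has size $s\leq q/2$. If $s=1$ then $\Delta$ is closed under lines by Corollary \ref{cor:lines}, and so is a subspace. Let $s\geq2$.

Let $M$ be the stabiliser of $S$ in $\AGL(1,q)$. Write $|M|=wc$, where $w\leq s$ is the order of its translation subgroup $W$. By Corollary \ref{cor:lines}, $s(q-s)$ divides $fwc$. If $c=1$ then $q/2\leq f$, so $q=4$ and $s=2$. As $|M|=2<s(q-s)$, we have (2).

If $c>1$ then $M$ has one orbit of length $w$, and its other orbits have length $wc$. The short orbit is $H_L$-invariant, so it is $S$. Thus $s=w$, and $c$ divides $s-1$. Now $q-s$ divides $fc$, so $s$ divides $f$ and $q\leq s+f(s-1)\leq f^2$. As $s\geq3$, this forces $q=16$, $s=4$ and $c=3$, so $S$ is an affine $\GF(4)$-line. Hence $\Delta$ is closed under $\GF(4)$-lines and is an affine $\GF(4)$-subspace. Counting along the lines through a point of $\Delta$ gives $k-1\geq(v-1)/5$, so $\Delta$ is a hyperplane.

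The subspaces found have fewer than $v/2$ points, so in those cases no interchange was made.
\end{proof}

\begin{theorem}[Kantor \cite{Kan}]\label{thm:kan}
A symmetric design with $2<k<v/2$ and a $2$-transitive automorphism group is the design of hyperplanes of a projective space, has $11$ or $176$ points, or is isomorphic to the design with block set $Z(\beta)$ for a nondegenerate form $\beta$.
\end{theorem}

\begin{lemma}\label{lem:binary}
If $p=2$ and $\Delta$ is a $G$-cut with $k\leq v/2$, then $\Delta$ is an affine $\GF(2)$-subspace or lies in some $Z(\beta)$. In the second case the stabiliser of $\beta$ in $G_0$ is transitive on $V\setminus\mathrm{rad}\,\beta$.
\end{lemma}
\begin{proof}
Partition the pairs $\{x,y\}$ according to the vector $c=x+y$. The part labelled $c$ is mixed if and only if $c$ lies outside the subspace $T=\{c\mid\Delta+c=\Delta\}$. By Lemma \ref{lem:key}, the linear part $H_0$ of $H$ is transitive on $V\setminus T$. Passing to $V/T$, we may assume that $T=0$ and $k\geq2$. We must show that $\Delta\in Z(\beta)$ with $\beta$ nondegenerate.

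Now $|\Delta\cap(\Delta+c)|$ is a constant $\lambda$ for $c\neq0$. So the translates of $\Delta$ form a symmetric design, on which $V\rtimes H_0$ is $2$-transitive. The equation $\lambda(v-1)=k(k-1)$ excludes $k=2$ and $k=v/2$. A sum $1+u+\cdots+u^e$ with $u,e\geq2$ is not a power of $2$: otherwise $u$ is odd and $4$ divides $e+1$, so the sum has the factor $1+u^2\equiv2\pmod4$. Hence the design is of the last kind in Theorem \ref{thm:kan}.

In that design the sums of two characteristic functions of blocks, taken modulo constants, form a $\GF(2)$-space $E$. If one of the blocks is fixed, each element of $E$ arises exactly once. So, writing $\chi$ for the characteristic function of $\Delta$, the map $c\mapsto\chi(x)+\chi(x+c)$ is a bijection from $V$ to $E$. It follows that $V\rtimes H_0$ is transitive on $E^\#$, and so its normal $2$-subgroup $V$ acts trivially on $E$. Thus all second differences of $\chi$ are constant, and $\chi$ is a polynomial of degree at most $2$. Its polar form is nondegenerate because the bijection sends only $0$ to $0$.
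\end{proof}

\begin{lemma}\label{lem:adm}
Let $G_0$ be as in Theorem $\ref{thm:her}$, and let $T$ be a nonzero proper $F$-subspace whose stabiliser $K$ in $G_0$ is transitive on $V\setminus T$. Then the $G_0$-orbit of $T$ is admissible.
\end{lemma}
\begin{proof}
In cases (1), (2) and (5), $G_0$ is transitive on the subspaces of each dimension. In case (6), $|V|-|T|$ divides $|G_0|$ and $9$ does not, so $|T|=3$. But $78\nmid3840$ and $726\nmid2184$.

In cases (3) and (4), note that every proper $K$-invariant subspace lies in $T$. Hence $R=T^\perp\leqslant T$ and $R$ is totally isotropic. This settles case (3), and also case (4) if $R$ is a point or a hexagon line. Otherwise $R$ contains lines $\ell$ which are not hexagon lines. As $V/T$ is dual to $R$, the group $K$ is transitive on the points of $R$. So $R$ is not a plane $\pi(z)$, and no point $z(\ell)$ lies in $R$. If $\dim R=2$ then $z(R)^\perp$ is a $K$-invariant hyperplane which is not contained in $T$. If $\dim R=3$ then $T=R$, and the points $z(\ell)$ form a $K$-invariant set of at most $q^2+q+1$ points outside $T$. Both are impossible.
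\end{proof}

\begin{proposition}\label{prop:aff}
If $G$ is a $2$-transitive affine group and $\Delta$ is a $G$-cut with $2\leq k\leq v/2$, then $\Delta^G$ arises from Construction $\ref{con:flat}$ or $\ref{con:quad}$.
\end{proposition}
\begin{proof}
Choose $F$ as in Theorem \ref{thm:her}. We may assume that $0\in\Delta$. If $\Delta$ is an $F$-subspace then Lemma \ref{lem:adm} applies, so suppose that it is not. Then $p=2$ by Lemma \ref{lem:field}.

If $\Delta$ is a $\GF(2)$-subspace, then $q\in\{4,16\}$ and $\Delta$ is a hyperplane over $\GF(\sqrt q)$. (For $q=4$, the lines through $0$ give $k-1\geq(v-1)/3$.) A semilinear group which is transitive on points is transitive on hyperplanes, so we obtain Construction \ref{con:flat} over $\GF(\sqrt q)$.

By Lemmas \ref{lem:field} and \ref{lem:binary} we are left with $\Delta\in Z(\beta)$ and $q\in\{2,4\}$. We claim that $\beta=\Tr\circ B$ for an alternating $F$-bilinear form $B$. Let $q=4$ and $F^*=\la\omega\ra$. The sum of the characteristic function of $\Delta$ over the line $Fx$ is $\beta(x,\omega x)$, which is therefore $0$. Polarising gives $\beta(\omega x,y)=\beta(x,\omega y)$. So the equations $\Tr(\lambda B(x,y))=\beta(\lambda x,y)$, for $\lambda\in F$, define a form $B$ as claimed.

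Let $T$ be the radical of $B$, let $K$ be the stabiliser of $B$ in $G_0$, and let $\B$ be its orbit. Then $H\leqslant V\rtimes K$ and $\Delta^G=\bigcup_{B'\in\B}Z(B')$.

Suppose that $T\neq0$. Its orbit is admissible by Lemmas \ref{lem:binary} and \ref{lem:adm}. As $|V/T|\geq16$, the group $G_0$ contains $\SL(a,q)$, $\Sp(a,q)$ or $G_2(4)$. In each of these the stabiliser of $T$ induces $\GL(V/T)$, so $\B$ is as in Construction \ref{con:quad}(1).

Now let $T=0$. If $q=4$ then $K$ contains a nonlinear element $g$, by Lemma \ref{lem:field}. It interchanges $\omega B$ and $\omega^2B$. It also interchanges the two nonzero values of the Pfaffian other than that of $B$. In case (2) of Theorem \ref{thm:her}, the $\SL(a,q)$-orbits on nondegenerate forms are distinguished by the Pfaffian, so $\B$ is as in Construction \ref{con:quad}(1) or (4). Case (5) gives Construction \ref{con:quad}(5). In the remaining cases it suffices to show that $\B\subseteq F^*B$, for then $|\B|$ is $1$ or $3$. In case (1) we have $a=2$ and this is clear.

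In cases (3) and (4) write $B(x,y)=B_0(x\theta,y)$ with $\theta\in\GL(a,q)$. Then $K$ permutes the set $F^*\theta$ by conjugation. The kernel $K_1$ is equal to $K$ if $q=2$, and has index at most $6$ if $q=4$. Since $K$ is transitive on $V^\#$, and $v\geq256$ when $q=4$, every $K_1$-orbit on $V^\#$ has length greater than $\sqrt v$. By Clifford's theorem, $K_1$ is irreducible over $\GF(2)$. Its endomorphism ring $E$ is therefore a field, which contains $F$ and $\theta$, and $K$ is $E$-semilinear. Lemma \ref{lem:field}, applied to $V\rtimes K$ over $E$, shows that $|E|\leq4$ and that $K$ is not $E$-linear if $|E|=4$. Hence $E=F$. Thus $\theta$ is a scalar, and $\B\subseteq F^*B_0=F^*B$.
\end{proof}

\section{Linear groups}

In this section $\PSL(a,q)\leqslant G\leqslant\PGammaL(a,q)$, where $q=p^f$, and $X$ is the point set of $\PG(a-1,q)$.

\begin{construction}\label{con:lin}
\begin{enumerate}
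\item Let $a=2$ and $q=q_0^2$. Take all sublines $\PG(1,q_0)$ or, for $q$ odd, one of the two $\PSL(2,q)$-orbits on them. They are $\PSL(2,q)$-cuts, since $\PGL(2,q_0)\leqslant\PSL(2,q)$ and $\AGL(1,q_0)$ is regular on $\GF(q)\setminus\GF(q_0)$.
\item Let $G=\PGammaL(2,512)$ and take all images of $\Delta=\PG(1,8)$. Here $H=\PGL(2,8)\rtimes\la\sigma\ra$, where $\sigma:z\mapsto z^2$ has order $9$. As $\PGL(2,8)$ is regular on the $504$ points of $\ov\Delta$, the group $H_z$ is cyclic of order $9$ for $z\in\ov\Delta$. Its subgroup of order $3$ is generated by some $\sigma^3g$, where $g\in\PGL(2,8)$, and $g\neq1$ because $z^8\neq z$. Now $\sigma^3$ is trivial on $\Delta$, so $g$ has order $3$ and fixes no point of $\Delta$. Hence $H_z$ is regular on $\Delta$, and $\Delta$ is a $G$-cut.
\item Let $a\geq3$ and take all subspaces of a fixed dimension. They are $\PSL(a,q)$-cuts.
\item The $168$ hyperovals of $\PG(2,4)$ form three $\PSL(3,4)$-orbits, on which $\PGammaL(3,4)$ induces $S_3$. Take the union of one, two or three of them. The stabiliser $A_6$ of a hyperoval acts on the other $15$ points as on the partitions of the hyperoval into pairs. As $A_5$ is transitive on these, hyperovals are $\PSL(3,4)$-cuts.
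\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:line}
If $\Delta$ is a $\PGammaL(2,q)$-cut with $3\leq k\leq(q+1)/2$, then $\Delta$ is a subline $\PG(1,q_0)$, where $q=q_0^2$ or $(q_0,q)=(2,8)$ or $(8,512)$. So, up to complements, the codes with $a=2$ which are not complete are those of Construction $\ref{con:lin}(1)$ and $(2)$.
\end{proposition}
\begin{proof}
Let $G=\PGammaL(2,q)$, $M=H\cap\PGL(2,q)$ and $x\in\Delta$. Then $q+1-k$ divides $f|M_x|$, so
\begin{equation}\label{eq:Mx}
q+1\leq2f|M_x|.
\end{equation}
In particular $M_x\neq1$. A nontrivial subgroup of $M$ which is normal in $H$ fixes no point, since it fixes at most two and $H$ has no orbit of length less than $3$. We go through Dickson's list of subgroups of $\PGL(2,q)$ \cite{Dic}.

By the previous remark, $M$ fixes no point and is not cyclic, and if $M$ is dihedral then $|M_x|=2$. In the dihedral case (\ref{eq:Mx}) gives $q=8$. Then $9-k$ divides $6$, so $k=3$. If $M$ is $A_4$, $S_4$ or $A_5$ and has order prime to $p$, then $p\geq5$ and $M_x$ is cyclic of order at most $5$. So $k\geq6$ and $q\geq11$, contrary to (\ref{eq:Mx}). If $M\cong A_5$ and $p=3$, then $f$ is even, $|M_x|\leq6$ and $k\geq10$. So $q\geq81$, again contrary to (\ref{eq:Mx}).

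In the remaining case we may take $M$ to be $\PSL(2,q_0)$ or $\PGL(2,q_0)$, where $q_0=p^e$ and $f=er$. The subline $\PG(1,q_0)$ is the set of points whose stabiliser in $M$ has order divisible by $p$. So it is $H$-invariant, and it must be $\Delta$. As $k(v-k)$ divides $|H|$, the number $1+q_0+\cdots+q_0^{r-2}$ divides $er$. Since $q_0\geq2e$, this is impossible for $r\geq4$. For $r=3$ it says that $p^e+1$ divides $3e$, so $q_0$ is $2$ or $8$.

For the last statement, note that the codes with $k=2$ or $(q,k)=(8,3)$ are complete.
\end{proof}

The reduction to maximal arcs in the next proof follows \cite{Dur}.

\begin{proposition}\label{prop:proj}
If $a\geq3$ and $\Delta$ is a $\PGammaL(a,q)$-cut, then $\Delta$ or $\ov\Delta$ is a subspace or a hyperoval of $\PG(2,4)$. So, up to complements, the codes with $a\geq3$ are those of Construction $\ref{con:lin}(3)$ and $(4)$.
\end{proposition}
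\begin{proof}
By Corollary \ref{cor:lines}, every mixed line meets $\Delta$ in the same number $m$ of points. If $m$ is $1$ or $q$, then $\Delta$ or $\ov\Delta$ is a subspace. Let $2\leq m\leq q-1$.

Suppose that a mixed plane has no line contained in $\Delta$. Counting from a point of $\Delta$, the plane contains $(q+1)(m-1)+1$ points of $\Delta$. Counting from a point of $\ov\Delta$, this number is divisible by $m$, so $m$ divides $q$. Similarly, if the plane has no line contained in $\ov\Delta$, then $q+1-m$ divides $q$. One of these alternatives holds, as any two lines of a plane meet. But $m$ and $q+1-m$ are not both divisible by $p$. So after complementing we may assume that $m$ divides $q$ and that $\Delta$ contains no line. Corollary \ref{cor:lines} and Proposition \ref{prop:line} now give $m=2$. Thus $q\geq4$ is even, and every mixed plane meets $\Delta$ in a hyperoval.

A mixed solid would contain $q^2+q+2$ points of $\Delta$. The planes through one of its lines missing $\Delta$ show that $q+2$ would divide this number, and hence divide $4$. So $a=3$ and $\Delta$ is a hyperoval.

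Now $q+2$ divides $fq^3(q^2-1)(q^3-1)$, so $2^{f-1}+1$ divides $27f$. Hence $q$ is $4$ or $16$. Let $q=16$. For $x\in\Delta$, the group $H_x$ is transitive on the $255$ points of $\ov\Delta$, and so on the lines through $x$. Thus $H$ is $2$-transitive on $\Delta$. The kernel of this action contains no nontrivial projectivity, so the induced group has order divisible by $5$. A $2$-transitive group of degree $18$ lies in $\PGL(2,17)$ or contains $A_{18}$ \cite{Cam}. Since $5\nmid|\PGL(2,17)|$ and $|A_{18}|>|\PGammaL(3,16)|$, this is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Completely transitive codes}

Let $\C$ be $G$-completely transitive, with $|\C|\geq2$ and $\delta\geq3$. By \cite[Theorem 4.1]{GP}, if $k\leq v/2$ then either $\C$ is as in Theorem \ref{thm:ct}(1) or its stabiliser in $\Sym(X)$ is $2$-transitive. So we assume that $G$ is $2$-transitive. Complete transitivity is preserved by complementation, so by Theorems \ref{thm:2trans} and \ref{thm:main} we may take $\C$ from Table \ref{tab:main}. Note that $|\C_1|=k(v-k)|\C|$. We begin with the examples.

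\begin{lemma}\label{lem:examples}
The codes listed in Theorem $\ref{thm:ct}$ are completely transitive.
\end{lemma}
\begin{proof}
For the partitions, $S(2,4,13)$ and the two Witt designs see \cite[Section 2]{GP}. For the Hadamard design and $G=M_{11}$, the orbits $\C$ and $\C_1$ have lengths $22$ and $792$. The remaining $110$ sets of size $6$ form the orbit in \cite[Table 1, Line 25]{NP}.

For $S(3,5,17)$ let $G=\PGammaL(2,16)$. There are $6188-68-4080=2040$ sets of size $5$ outside $\C\cup\C_1$. The additive group of $\GF(16)$ has $30$ subgroups $W$ of order $4$ which are not $\GF(4)$-subspaces. Under multiplication they form two orbits, represented by $\{0,1,\xi,\xi^4\}$ and $\{0,1,\xi^2,\xi^8\}$, where $\xi^4=\xi+1$. Squaring interchanges these orbits. So $\Sigma=W\cup\{\infty\}$ has $120$ images under $G_\infty$. If $G_\Sigma$ moved $\infty$, the conjugates under $G_\Sigma$ of the translation group $W$ would generate a subgroup $A_5$ of $\PGL(2,16)$. An element of order $3$ in $\AGL(1,16)$ would then normalise $W$, making it a $\GF(4)$-subspace. Hence $\Sigma$ has $17\cdot120=2040$ images under $G$, and they form $\C_2$.
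\end{proof}

The design $S(3,5,17)$ was discarded in the proof of \cite[Lemma 4.4]{GP} through a slip in evaluating $|\C_2|$.

Since every $k$-set shares two points with some codeword,
\begin{equation}\label{eq:orb}
G\text{ has at most $k-1$ orbits on $k$-sets, and so }\binom vk\leq(k-1)|G|
\end{equation}
(see \cite[Corollary 4.3]{GP}). For $2$-subsets $A\subset\Delta$ and $A'\subset\ov\Delta$, put $\Delta(A,A')=(\Delta\setminus A)\cup A'$. This set lies in $\C_1\cup\C_2$, and in $\C_2$ if $\delta\geq4$.

\begin{lemma}\label{lem:sum}
Suppose that $X$ lies in an affine space over $\GF(2)$ on which $G$ acts affinely, that $k$ is even, and that each codeword has sum $0$. If some $A$ and $A'$ have the same sum, then $\delta=3$ and
$$\binom{v-k}2\leq3(k-2)\Big\lfloor\frac{v-k}3\Big\rfloor+\frac{v-k}2.$$
\end{lemma}
\begin{proof}
The set $\Delta(A,A')$ has sum $0$, while no member of $\C_1$ does. So it lies in $\C_2$, and every member of $\C_2$ has sum $0$. Fix $A$ and let $A'$ vary. At most $(v-k)/2$ choices give sum $0$. Each other choice gives a member of $\C_1$, which is adjacent to a codeword $(\Delta\setminus(A\cup\{x\}))\cup Y$ with $x\in\Delta\setminus A$, $A'\subset Y\subseteq\ov\Delta$ and $|Y|=3$. Thus $\delta=3$. For each $x$ the sets $Y$ which occur are pairwise disjoint, and the inequality follows.
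\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ct}]
By Lemma \ref{lem:examples}, it remains to exclude the other codes in Table \ref{tab:main}.

\emph{Rows $1$--$3$.} Here $n\geq3$ and $k$ is even. In Row 1, $\Delta$ is the union of an even number of pairs $\{\phi,\phi+u\}$ for a fixed $u\in U^\#$. In Rows 2 and 3, $H$ fixes no nonzero vector. So in each row $\Delta$ has sum $0$. To obtain $A$ and $A'$ we need some $t_c\in H$ which moves points of both $\Delta$ and $\ov\Delta$. In Row 3 take a transposition. In Row 2 take any nonzero $c\in U^\perp$, noting that $\dim U^\perp\geq4$. In Row 1 choose $\phi\in\Delta$ and $\phi+w\in\ov\Delta$, and take a nonzero $\phi$-singular vector $c\in U^\perp\cap w^\perp$. There is one in $U$ if $d\geq2$, and if $d=1$ then $U^\perp\cap w^\perp$ is nondegenerate of dimension at least $4$. Lemma \ref{lem:sum} and Proposition \ref{prop:dist} now give $(v,k)=(36,6)$, for which the inequality fails.

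\emph{Rows $4$ and $5$ with $p=2$.} Here $4\leq k\leq v/2$. The characteristic function of $\Delta$ has degree at most $\log_2v-2$, so $k$ is even and $\Delta$ has sum $0$. Translation by the sum of $A$ moves at most $k-2$ points of $\ov\Delta$ into $\Delta$, so a suitable $A'$ exists. By Lemma \ref{lem:sum}, $\delta=3$. In Row 4 this forces $k=4$ and $v\geq16$. In Row 5 it forces $(v,k)=(16,6)$, since distinct quadratic functions differ on at least $v/4$ points. The inequality fails in both cases.

\emph{Row $4$ with $p$ odd, and Rows $8$ and $10$.} Here $\Delta$ is a subspace of a $G$-invariant linear space whose lines have at least three points. Fix $A$. Choose $A'$ first on a line which meets $\Delta$ in a point of $A$, and then on a line which meets $\Delta$ outside $A$. The two sets $\Delta(A,A')$ contain different numbers of collinear triples, so $\delta=3$. In Row 4 with $p$ odd, $\delta$ is even. So $\C$ consists of the lines of $\PG(a-1,3)$ or of the unital on $28$ points. If $a\geq4$ then $\C_2$ contains both planar and nonplanar sets. For the unital, (\ref{eq:orb}) gives $|\C_2|=14364>|\PGammaU(3,3)|$. This leaves $S(2,4,13)$.

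\emph{Rows $6$, $7$, $9$ and $11$.} In Row 6, $\delta\geq3$ requires $q_0\geq4$, and the inequality in (\ref{eq:orb}) fails for $q_0\geq5$. This leaves $S(3,5,17)$. The inequality also fails in Rows 7 and 11. In $\PG(2,4)$ the following six $6$-sets are pairwise inequivalent, contrary to (\ref{eq:orb}): a hyperoval; a neighbour of a hyperoval; the vertices of a complete quadrilateral; a line and a further point; and four points of a line with two points off it, whose join does or does not pass through one of the four.

\emph{Row $12$.} We use the list in Theorem \ref{thm:known}. The code in (2) was treated with Row 8, and the codes in (4) violate (\ref{eq:orb}).

In (3), let $N$ be the number of codewords at distance $4$ from $\Delta$. Each of them is at distance $2$ from exactly $36$ of the sets $\Delta(A,A')$. As these sets lie in one orbit, $\binom k2\binom{v-k}2$ divides $36N$. Now $N$ is the number of octads inside $X$ which meet $\Delta$ in four points. An octad meets $280$ octads in four points and a dodecad meets $495$ \cite[Chapter 10]{CS}. Discarding those through a deleted point gives the following values, none of which satisfies the divisibility condition.
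$$\begin{array}{c|ccccccc}
(v,k)&(22,6)&(22,7)&(22,8)&(22,10)&(23,8)&(23,11)&(24,12)\\ \hline
N&60&105&154&210&210&330&495
\end{array}$$
This leaves the Witt designs on $23$ and $24$ points.

Three codes in (1) remain. For $v=11$, a $5$-set meets the codewords in $25/11>2$ points on average. So $|\C_2|=462-11-330=121$, which does not divide $|\PSL(2,11)|$.

For $(v,k,|\C|)=(22,7,352)$, the codewords come from the octads containing exactly one deleted point. Every $7$-set has four points which lie in no block of $S(3,6,22)$, and these lie in a codeword. So every vertex is within distance $3$ of $\C$. A block of $S(3,6,22)$ with a point added, and an octad inside $X$ with a point removed, meet each codeword in at most four points. They are inequivalent members of $\C_3$.

Finally, $Co_3$ preserves the set of triples which contain an odd number of edges of the McLaughlin graph with an isolated vertex adjoined. The common neighbours of an edge of this graph induce $10K_3$; see \cite{BVM} for both facts. So there are induced subgraphs $5K_1$, $K_2+3K_1$, $2K_2+K_1$, $K_3+2K_1$, $K_3+K_2$ and $K_5$. With the isolated vertex they give $6$-sets containing $0$, $4$, $8$, $10$, $14$ and $20$ such triples. Hence there are at least six orbits on $6$-sets, contrary to (\ref{eq:orb}).
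\end{proof}

\end{document}
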